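# A short proof of the classification of orthogonal separating coordinates in constant curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bolsinov, Konyaev and Matveev proved that orthogonal separating coordinates on spaces of constant curvature and arbitrary signature are described by labelled rooted forests. We give a short, self-contained proof of both directions of their theorem, complex coordinates included. One explicit formula splits off the root of the forest. One count of zeros of a polynomial gives all the conditions on the labels. The rest is induction on the dimension.

## 1. The theorem, earlier work, and what is new

### 1.1 Statement

Everything is local. Let $g=\sum_{i=1}^n g_i\,dx_i^2$ be a diagonal metric. The coordinates are *separating* if near each point there is a Killing tensor $\sum\rho_i g_i\,dx_i^2$ with pairwise distinct eigenvalues $\rho_i$. We allow three settings:

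- **Real:** $g$ is smooth, of any signature, and the $x_i$ are real.
- **Holomorphic:** $g$ is holomorphic on an open subset of $\mathbb C^n$.
- **Mixed:** $g$ is smooth and real, and some of the $x_i$ form complex conjugate pairs.

A *labelled forest* $F$ is a rooted forest with the following data.

- Each vertex $\alpha$ carries a non-empty set $X_\alpha$. These sets partition $\{1,\dots,n\}$.
- Each vertex $\alpha$ carries a non-zero polynomial $P_\alpha(t)=c_\alpha t^{|X_\alpha|+1}+\cdots$. Here and below the dots denote lower terms, and the displayed coefficient may vanish.
- Each non-root vertex $\beta$ carries a number $\lambda_\beta$.

We call $F$ *admissible of type $c$* if:

1. $c_\alpha=c$ for every root $\alpha$, and $c=0$ if there is more than one root;
2. $P_\alpha(\lambda_\beta)=0$ and $c_\beta=P_\alpha'(\lambda_\beta)$ whenever $\beta$ is a child of $\alpha$;
3. $P_\alpha'(\lambda)=0$ whenever two children of $\alpha$ carry the same number $\lambda$.

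Put $U_\alpha(t)=\prod_{i\in X_\alpha}(t-x_i)$. Let $W_\alpha=1$ for a root, and $W_\beta=W_\alpha U_\alpha(\lambda_\beta)$ for a child $\beta$ of $\alpha$. On the set where all factors are non-zero, define

$$
g_F=\sum_\alpha W_\alpha\sum_{i\in X_\alpha}\frac{U_\alpha'(x_i)}{P_\alpha(x_i)}\,dx_i^2 .
$$

These are the metrics of [1, §1.1], written covariantly.

Throughout, there is no summation convention, and

$$
a_{ij}=\frac{\partial_i g_j}{g_j}.
$$

A point is *regular* if each $a_{ij}$ with $i\neq j$ is either non-zero at that point or identically zero near it. The regular points form an open dense set.

**Theorem** ([1, Theorem 1.1]).

**(a)** *If $F$ is admissible of type $c$, then $g_F$ has constant curvature $-c/4$ and its coordinates are separating.*

**(b)** *Let $g$ have constant curvature $-c/4$ and let the coordinates be separating. Near any regular point, a change of coordinates $x_i\mapsto\tilde x_i(x_i)$ brings $g$ to the form $g_F$, with $F$ admissible of type $c$.*

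In the real and mixed settings, (a) refers to data for which $g_F$ is real. In (b), real coordinates stay real and conjugate pairs stay conjugate.

The restriction to regular points, implicit in [1], is necessary. For $g_F$, each $a_{ij}$ with $i\ne j$ equals $0$, $1/(x_i-x_j)$ or $1/(x_i-\lambda_\beta)$. So every point is regular, and the allowed coordinate changes preserve regularity. Thus (b) gives the normal form at every point where it can exist.

### 1.2 Earlier work

The differential equations of the problem go back to Levi-Civita [10] and Eisenhart [5]. Eisenhart integrated some of them to

$$
g_i=\phi_i(x_i)\prod_{j\ne i}\bigl(\sigma_{ij}(x_i)+\sigma_{ji}(x_j)\bigr),
$$

which leaves a system of functional equations for the $n(n-1)$ functions $\sigma_{ij}$. Kalnins and Miller completed the classification for Riemannian metrics [6, 7]. Kalnins, Miller and Reid [8] gave the general list; as explained in [1], they did not publish a proof that it is complete.

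Rajaratnam and McLenaghan [11], extending work of Crampin [3], solved the functional equations by a case analysis. They deduced that, in every signature, separating coordinates diagonalise a non-trivial concircular tensor. This gives a recursive description, but not the explicit list.

The only complete proof of the Theorem that I know is that of Bolsinov, Konyaev and Matveev [1]. For (b), it constructs the forest, reduces the flat case to chains, and reduces non-zero curvature to the flat case by a cone. The central step, for chains, is imported from the classification of Frobenius pencils in [2, §§6–7], whose proof the authors describe as "quite long and complex". Part (a) is obtained separately, by constructing flat coordinates and Killing tensors.

### 1.3 What is new

The contribution is the proof. It rests on two arguments.

- **The concircular tensor is written down directly (Lemma 2).** Unless the metric is a product, we can number the coordinates so that its eigenvalues are $y_k=y_1-y_1'/a_{1k}$, where $y_1$ solves one linear ODE. This reproves the existence theorem of [11] without introducing the $\sigma_{ij}$.
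- **The curvature condition is an interpolation problem (Lemma 4).** A count of zeros shows that the interpolating polynomial does not depend on the point. The lemma is an equivalence, so it proves (a) and (b) together, for all curvatures and block sizes.

We need no reduction to chains, no cone, no flat coordinates and no analyticity theorem. Beyond calculus, we use only local existence for ODEs, the Frobenius theorem, and the textbook formula (1) for the curvature of a diagonal metric.

Some ingredients are old, and we reprove them. Lemma 1 is due to Eisenhart [5], and Lemma 3 is essentially due to Levi-Civita [9]. The transitivity argument in Lemma 2 occurs in [11] and [1], and the functions $u_k$ occur in [1]. Induction through warped products is the strategy of [6, 11].

Sections 2–5 treat the real and holomorphic settings simultaneously. Section 6 treats the mixed setting.

## 2. The equations

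For distinct $i,j,k$ put

$$
Q_{ijk}=a_{ik}a_{jk}-a_{ij}a_{jk}-a_{ji}a_{ik},
$$

$$
B_{ij}=\frac{2\partial_i a_{ij}+a_{ij}^2-a_{ii}a_{ij}}{g_i},
\qquad
C_{ij}=B_{ij}+B_{ji}+\sum_{k\neq i,j}\frac{a_{ki}a_{kj}}{g_k}.
$$

The curvature components of a diagonal metric with four distinct indices vanish. The others are determined by [4, §37]

$$
R_{ikjk}=-\tfrac14\,g_k\,(2\partial_i a_{jk}+Q_{ijk}),
\qquad
R_{ijij}=-\tfrac14\,g_ig_j\,C_{ij}.
\tag{1}
$$

The sign convention makes $R_{ijij}/(g_ig_j)$ the sectional curvature.

Say that $g$ has *type $c$* if $C_{ij}=c$ for all $i\ne j$ and, for distinct indices,

$$
\partial_k a_{ij}=0, \tag{E1}
$$

$$
\partial_j a_{ij}=-a_{ij}a_{ji}, \tag{E2}
$$

$$
Q_{ijk}=0. \tag{E3}
$$

A one-dimensional metric has every type. Accordingly, we regard it as having every constant curvature.

**Lemma 1.** *The metric $g$ has type $c$ if and only if it has constant curvature $-c/4$ and the coordinates are separating.*

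*Proof.* Up to sign, the Poisson bracket of $\sum p_j^2/g_j$ and $\sum\rho_jp_j^2/g_j$ is

$$
2\sum_{i,j}\frac{p_ip_j^2}{g_ig_j}\bigl(\partial_i\rho_j-(\rho_j-\rho_i)a_{ij}\bigr).
$$

So the Killing equation is the linear system

$$
\partial_i\rho_j=(\rho_j-\rho_i)\,a_{ij}\qquad\text{for all } i,j. \tag{2}
$$

For $i\ne j$, compute $\partial_i\partial_j\rho_k-\partial_j\partial_i\rho_k$ from (2), using $\partial_ia_{jk}=\partial_ja_{ik}$. The result is

$$
(\rho_i-\rho_j)(\partial_ja_{ij}+a_{ij}a_{ji})\quad\text{if }k=j,
\qquad
(\rho_i-\rho_j)(\partial_ia_{jk}-Q_{ijk})\quad\text{if }k\ne i,j.
$$

Hence separating coordinates satisfy (E2) and $\partial_ia_{jk}=Q_{ijk}$. Conversely, under these conditions the Frobenius theorem solves (2) with any initial values, in particular with distinct ones.

By (1), constant curvature $-c/4$ means $C_{ij}=c$ and $2\partial_ia_{jk}=-Q_{ijk}$. The two relations between $\partial_ia_{jk}$ and $Q_{ijk}$ hold together exactly when both quantities vanish. ∎

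## 3. Splitting off the root

**Lemma 2.** *Let $n\ge2$, let $g$ have type $c$, and let $q$ be a regular point. Near $q$ there are functions $y_i=y_i(x_i)$ such that*

$$
\partial_iy_i=(y_i-y_j)\,a_{ij}\qquad(i\ne j), \tag{3}
$$

*the values $y_i(q)$ are not all equal, and each $y_i$ either is constant or has $y_i'(q)\ne0$.*

Equation (3) says that $\operatorname{diag}(y_i)$ is a concircular tensor, but we do not use this interpretation.

*Proof.* Shrink the domain so that each $a_{ij}$ with $i\ne j$ is identically zero or nowhere zero.

**Step 1: a product, or a coordinate on which all other coefficients depend.** Write $i\to j$ if $i=j$ or $a_{ij}\neq0$. By (E3), $a_{ik}=0$ implies $a_{ij}a_{jk}=0$, so this relation is transitive. Number the coordinates so that $S=\{k:1\to k\}$ is as large as possible.

Suppose $k\notin S$. Transitivity gives $a_{jk}=0$ for all $j\in S$. Also $a_{k1}=0$, since otherwise $k\to j$ for all $j\in S\cup\{k\}$, contradicting maximality. For $j\in S\setminus\{1\}$ we then have $0=Q_{1kj}=a_{1j}a_{kj}$, so $a_{kj}=0$.

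Thus, if $S$ is a proper subset, we may take $y_i=1$ on $S$ and $y_i=0$ off $S$. From now on assume $a_{1k}\ne0$ for all $k\neq1$.

**Step 2: the formula.** Take any function $y_1(x_1)$ with $y_1'\ne0$, and define

$$
y_k=y_1-\frac{y_1'}{a_{1k}}\qquad(k\ne1). \tag{4}
$$

This is (3) for $i=1$. Clearly $y_k\ne y_1$, and by (E1), $y_k$ depends only on $x_1$ and $x_k$. By (E2),

$$
\partial_ky_k=-\frac{y_1'\,a_{k1}}{a_{1k}}=(y_k-y_1)\,a_{k1}.
$$

In particular, $\partial_ky_k$ is identically zero or nowhere zero. Multiplying $Q_{1jk}=0$ by $y_1'/(a_{1j}a_{1k})$ gives

$$
(y_j-y_k)\,a_{jk}=(y_j-y_1)\,a_{j1}=\partial_jy_j .
$$

So all the equations (3) hold. It remains to arrange that $\partial_1y_k=0$ for $k\ne1$.

**Step 3: the choice of $y_1$.** Differentiating (4) gives

$$
\partial_1y_k=\frac{u_ky_1'-y_1''}{a_{1k}},
\qquad\text{where } u_k=a_{1k}+\frac{\partial_1a_{1k}}{a_{1k}}.
$$

By (E2), $\partial_ku_k=\partial_ka_{1k}-\partial_1a_{k1}=0$. Together with (E1), this shows that $u_k$ depends only on $x_1$.

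If some $a_{j1}$ with $j\neq1$ is non-zero, renumber so that $a_{21}\neq0$. In either case, choose $y_1$ with $y_1''=u_2y_1'$ and $y_1'\ne0$. Then $y_2=y_2(x_2)$. Let $k\ge3$.

*Case $a_{21}\ne0$.* Then $y_2'\ne0$. So (3) gives $a_{2k}\ne0$ and $y_k=y_2-y_2'/a_{2k}$. By (E1), this does not depend on $x_1$.

*Case $a_{j1}=0$ for all $j\ne1$.* Then $(y_j-y_l)a_{jl}=0$ for all $j,l\ne1$. On the open set where $y_k\ne y_2$, it follows that $a_{2k}=a_{k2}=0$, and that $a_{l2}a_{lk}=0$ for $l\ne1,2,k$. On this set, therefore,

$$
g_1C_{2k}=a_{12}a_{1k},
\qquad
g_1C_{1j}=a_{1j}\,(2u_j-a_{1j}-a_{11})\quad(j=2,k).
$$

The equalities $C_{12}=C_{2k}=C_{1k}$ now give

$$
2u_2=a_{11}+a_{12}+a_{1k}=2u_k .
$$

So $\partial_1y_k=0$ on this set, and by continuity on its closure. Outside the closure $y_k=y_2$, so $\partial_1y_k=0$ there too. ∎

Number the non-constant functions as $y_1,\dots,y_m$, where $m\geq0$, and take them as new coordinates. This preserves (3), regularity and, by Lemma 1, the type. Let $\Lambda$ be the set of values of the constant $y_i$. For $\lambda\in\Lambda$, let $I_\lambda=\{i>m:y_i=\lambda\}$. Then

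$$
y_i=x_i\ \ (i\le m),\qquad y_i=\lambda\ \ (i\in I_\lambda),\qquad m+|\Lambda|\ge2. \tag{5}
$$

By (3), the $m+|\Lambda|$ numbers $x_1,\dots,x_m$ and $\lambda\in\Lambda$ are distinct at each point. We include this requirement in (5). Put

$$
U(t)=\prod_{i\le m}(t-x_i).
$$

**Lemma 3.** *Functions of the form (5) satisfy (3) if and only if*

$$
g=\sum_{i\le m}\frac{U'(x_i)}{f_i(x_i)}\,dx_i^2+\sum_{\lambda\in\Lambda}U(\lambda)\,h_\lambda, \tag{6}
$$

*where each $f_i$ is a function of one variable and each $h_\lambda$ is a diagonal metric in the variables $(x_i)_{i\in I_\lambda}$ alone.*

*Proof.* Put $w_j=U'(x_j)$ for $j\le m$, and $w_j=U(\lambda)$ for $j\in I_\lambda$. For $i\le m$ and $j\neq i$ we have $\partial_iw_j/w_j=1/(x_i-y_j)$, so (3) says that $g_j/w_j$ does not depend on $x_i$. For $i\in I_\lambda$, equation (3) says the same when $j\notin I_\lambda$, and says nothing when $j\in I_\lambda$. ∎

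## 4. Curvature as interpolation

**Lemma 4.** *A metric (6), with $m+|\Lambda|\geq 2$, has type $c$ if and only if there is a polynomial $P(t)=ct^{m+1}+\cdots$ with constant coefficients such that:*

- *$f_i=P$ for all $i\le m$;*
- *$P(\lambda)=0$ and $h_\lambda$ has type $P'(\lambda)$, for all $\lambda\in\Lambda$.*

*Proof.* Define $y_i$ by (5), and put $\varepsilon_i=y_i'\in\{0,1\}$. Call $i,j$ a *cross pair* if $y_i\ne y_j$. For a cross pair, (3) gives

$$
a_{ij}=\frac{\varepsilon_i}{y_i-y_j}. \tag{7}
$$

Any other pair of distinct indices lies in one $I_\lambda$. Within $I_\lambda$, the metrics $g$ and $h_\lambda$ have the same coefficients $a_{ij}$, including $a_{ii}$.

**Step 1: $g$ satisfies (E1)–(E3) if and only if every $h_\lambda$ does.** For a cross pair $i,j$, equations (E1) and (E2) follow from (7). Also, by (3),

$$
(y_i-y_j)Q_{ijk}=\bigl((y_i-y_k)-(y_j-y_k)\bigr)a_{ik}a_{jk}-\varepsilon_ia_{jk}+\varepsilon_ja_{ik}=0.
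$$

If $i,j\in I_\lambda$ and $k\notin I_\lambda$, then $\partial_ka_{ij}=0$, and $Q_{ijk}=0$ because $a_{ik}=a_{jk}=0$. The remaining equations are those of the $h_\lambda$.

**Step 2: the curvature of a cross pair is a difference quotient.** By (7), $\partial_ia_{ij}=-a_{ij}^2$. Together with (3), this gives

$$
(y_i-y_j)B_{ij}=-\frac{\varepsilon_i(a_{ii}+a_{ij})}{g_i},
\qquad
(y_i-y_j)\,a_{ki}a_{kj}=\varepsilon_k(a_{ki}-a_{kj})\quad(k\neq i,j).
$$

Adding the terms of $C_{ij}$, we obtain

$$
C_{ij}=\frac{s_i-s_j}{y_i-y_j},
\qquad\text{where }
s_i=\varepsilon_i\,\partial_i\Bigl(\frac1{g_i}\Bigr)-\sum_{k\le m,\ k\ne i}\frac1{g_k\,(y_i-x_k)} .
$$

Since $m+|\Lambda|\ge2$, the cross pairs form a connected graph on $\{1,\dots,n\}$. Hence $C_{ij}=c$ for all cross pairs if and only if there is a function $b(x)$ with

$$
s_i=cy_i+b\qquad\text{for all } i. \tag{8}
$$

**Step 3: equation (8) is an interpolation problem.** For a function $b(x)$, put

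$$
P(t)=U(t)\Bigl(ct+b+\sum_{k\le m}\frac1{g_k\,(t-x_k)}\Bigr). \tag{9}
$$

By partial fractions, these are exactly the polynomials $ct^{m+1}+\cdots$, with coefficients depending on $x$, that satisfy $P(x_i)=f_i(x_i)$ for $i\le m$. Primes on polynomials denote derivatives in $t$.

For $i\in I_\lambda$, we have $cy_i+b-s_i=P(\lambda)/U(\lambda)$.

For $i\le m$, put $V(t)=U(t)/(t-x_i)$. Then $\partial_i(1/g_i)=(f_i/V)'(x_i)$, while (9) gives

$$
(P/V)'(x_i)=cx_i+b+\sum_{k\le m,\ k\ne i}\frac1{g_k\,(x_i-x_k)}.
$$

Subtracting, we get $cy_i+b-s_i=\bigl(P'(x_i)-f_i'(x_i)\bigr)/V(x_i)$.

So $C_{ij}=c$ for all cross pairs if and only if some $P=ct^{m+1}+\cdots$, with coefficients depending on $x$, satisfies

$$
P(x_i)=f_i(x_i),\qquad P'(x_i)=f_i'(x_i),\qquad P(\lambda)=0
\qquad(i\le m,\ \lambda\in\Lambda). \tag{10}
$$

**Step 4: such a $P$ has constant coefficients.** The coefficients are smooth, by (8) and (9). Fix $k\in\{1,\dots,n\}$, and let $D(t)$ be obtained by applying $\partial_k$ to them. Since $c$ is constant, $\deg D\le m$.

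Apply $\partial_k$ to (10). The first equation gives

$$
D(x_i)=\delta_{ik}\bigl(f_i'(x_i)-P'(x_i)\bigr)=0.
$$

The second gives $D'(x_i)=0$ for $i\ne k$, and the third gives $D(\lambda)=0$. Counted with multiplicity, $D$ therefore has at least

$$
2m-1+|\Lambda|\ \ge\ m+1
$$

zeros, so $D=0$. Thus (10) is equivalent to the statement that $P$ has constant coefficients, $f_i=P$ for all $i\le m$, and $P$ vanishes on $\Lambda$.

**Step 5: the remaining pairs.** Assume (10), and let $i\neq j$ lie in $I_\lambda$. By the definition of $C_{ij}$,

$$
C_{ij}(g)=\frac{C_{ij}(h_\lambda)}{U(\lambda)}+\sum_{k\le m}\frac1{g_k\,(\lambda-x_k)^2}.
$$

Differentiate $P/U$ at $t=\lambda$, using (9) and $P(\lambda)=0$. This shows that the sum equals $c-P'(\lambda)/U(\lambda)$. Hence $C_{ij}(g)=c$ if and only if $C_{ij}(h_\lambda)=P'(\lambda)$. Together with Steps 1–4, this proves the lemma. ∎

## 5. Proof of the Theorem

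Admissible forests obey the recursion of Lemma 4. Suppose we are given:

- an integer $m\ge0$ and a polynomial $P=ct^{m+1}+\cdots$, non-zero if $m\geq1$;
- a finite set $\Lambda$ of zeros of $P$, with $m+|\Lambda|\ge2$;
- for each $\lambda\in\Lambda$, an admissible forest $F_\lambda$ of type $P'(\lambda)$, in its own set of variables.

If $m\ge1$, create a new root with $m$ variables and polynomial $P$. Make the roots of each $F_\lambda$ its children, with label $\lambda$. Conditions 2 and 3 at the new root say exactly that $P(\lambda)=0$ and that $F_\lambda$ satisfies condition 1 with type $P'(\lambda)$.

If $m=0$, then $P$ has degree at most one and at least two zeros. So $P=0$ and $c=0$, and we take the disjoint union of the $F_\lambda$.

In both cases we obtain an admissible forest $F$ of type $c$. Its metric $g_F$ is (6), with $f_i=P$ and $h_\lambda=g_{F_\lambda}$.

Every admissible forest with $n\ge2$ arises in this way. If it is a tree, delete the root and group the remaining trees by the labels of their roots. Otherwise take $m=0$ and $P=0$, and index its trees by distinct numbers.

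We now use induction on $n$. Since $m+|\Lambda|\ge2$, every $h_\lambda$ has dimension less than $n$.

**Part (a).** For $n=1$ there is nothing to prove. For $n\ge2$, each $g_{F_\lambda}$ has type $P'(\lambda)$ by induction. So $g_F$ has type $c$ by Lemma 4, and Lemma 1 applies.

**Part (b).** For $n=1$ and any prescribed $c$, put $P(t)=ct^2+1/g_1(q)$ and solve

$$
z'=\sqrt{g_1P(z)},\qquad z(q)=0.
$$

The radicand equals $1$ at $q$. So $z$ is a local coordinate, and $g=dz^2/P(z)$.

For $n\ge2$, Lemmas 1–3 bring $g$ to the form (6). By Lemma 4, $f_i=P$, $P(\lambda)=0$, and $h_\lambda$ has type $P'(\lambda)$. The point under consideration is regular for $h_\lambda$, because its $a_{ij}$ are among those of $g$. By induction, a change of the individual coordinates in $I_\lambda$ gives $h_\lambda=g_{F_\lambda}$, with $F_\lambda$ admissible of type $P'(\lambda)$. Hence $g=g_F$. ∎

## 6. Complex conjugate coordinates

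In the mixed setting there is an involution $i\mapsto\bar\imath$ with $x_{\bar\imath}=\overline{x_i}$ and $g_{\bar\imath}=\overline{g_i}$. For non-real coordinates, the $\partial_i$ are Wirtinger derivatives. A "function of $x_i$" is a complex-valued function annihilated by all other $\partial_k$; it is holomorphic when $x_i$ is non-real.

The $\partial_i$ commute and satisfy $\partial_ix_j=\delta_{ij}$, so all the computations above are unchanged. We need only check that three choices can be made compatibly with conjugation.

**The Killing tensor.** In Lemma 1, choose distinct initial values with $\rho_{\bar\imath}=\overline{\rho_i}$. By uniqueness for (2), this relation persists, so the Killing tensor is real. Part (a) follows, because the statement that $g_F$ has type $c$ consists of identities between rational functions, already proved in the holomorphic setting.

**The functions $y_i$.** Lemma 2 gives a complex-valued solution $y$ of the linear system (3). Then $y_i^*=\overline{y_{\bar\imath}}$ is also a solution. For $|\theta|=1$, the solution

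$$
z=\theta y+\bar\theta y^*
$$

satisfies $z_{\bar\imath}=\overline{z_i}$. If $(A,B)\ne(0,0)$, then $\theta A+\bar\theta B$ vanishes for at most two values of $\theta$. So, for all but finitely many $\theta$, the values $z_i(q)$ are not all equal, and each $z_i$ is constant or has $z_i'(q)\ne0$. Replace $y$ by such a $z$. The new coordinates are then real or conjugate, as the old ones were.

**The induction.** The set $\Lambda$ is now invariant under conjugation, $U$ has real coefficients, and $h_{\bar\lambda}=\overline{h_\lambda}$. The polynomial $P$ is real too. Indeed, $P=0$ if $m=0$, and otherwise $P(x_i)=U'(x_i)/g_i$ gives $\overline{P(x_i)}=P(\overline{x_i})$.

For real $\lambda$, the metric $h_\lambda$ is real or mixed, of real type $P'(\lambda)$, so induction applies. For non-real $\lambda$, the set $I_\lambda$ is disjoint from its conjugate $I_{\bar\lambda}$, so $h_\lambda$ is holomorphic. For each such pair, apply the holomorphic case to $h_\lambda$, and use the conjugate coordinates and conjugate forest for $h_{\bar\lambda}$.

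This proves the Theorem in the mixed setting. ∎
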